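\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\Kss}{\mathrm{Kss}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}

\title{K-semistable domains of hypersurface arrangements}
\author{Claude}
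\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the K-semistable domain of a general arrangement of hypersurfaces in $\bP^n$, for any number of components of any degrees, and we allow prescribed linear relations among the equations. We also compute the stability thresholds of the K-unstable log smooth pairs, and the local volumes of the associated singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are defined over $\bC$.

Let $D_1,\dots,D_k$ be divisors on a projective manifold $V$. Loginov and Zhou \cite{LoZ24} introduced the \emph{K-semistable domain} $\Kss(V,\sum_iD_i)$, which is the closure of the set of $c\in([0,1)\cap\bQ)^k$ such that $(V,\sum_ic_iD_i)$ is K-semistable. They computed it in every dimension for two arrangements in $\bP^n$: a quadric with a hyperplane, and two quadrics. In both cases the only obstructions come from the components $D_i$ themselves. Zhou \cite{Zho24} studied this phenomenon for further arrangements and related it to the K-semistability of complete intersections. For hyperplanes there is a complete answer, due to Fujita.

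\begin{theorem}[\cite{Fuj21}]\label{thm: fujita}
Let $L_1,\dots,L_k\subset\bP^n$ be distinct hyperplanes, and let $c_i\ge0$ be rational numbers with $\sum_ic_i<n+1$. Then $(\bP^n,\sum_ic_iL_i)$ is K-semistable if and only if
$$\sum_{L_i\supset W}c_i\le\frac{\operatorname{codim}W}{n+1}\sum_{i=1}^kc_i$$
for every nonempty intersection $W$ of some of the $L_i$.
\end{theorem}

Our main result treats general hypersurfaces, with no restriction on their number or on their degrees. Given degrees $d_i$ and coefficients $c_i$, put
$$\theta(c):=\frac{n+1-\sum_ic_id_i}{n+1}.$$

\begin{theorem}[= Theorem \ref{thm: general}]\label{thm: main1}
Let $n\ge2$, and let $D_1,\dots,D_k\subset\bP^n$ be general hypersurfaces of degrees $d_1,\dots,d_k$.
\begin{enumerate}
\item We have
$$\Kss\Big(\bP^n,\sum_iD_i\Big)=\{c\in\bR^k_{\ge0}\ |\ (1-c_i)d_i\ge\theta(c)\ge0\text{ for all }i\}.$$
\item Let $c\in([0,1)\cap\bQ)^k$ and $\mu:=\min_i(1-c_i)d_i$. If $\mu\le\theta(c)$, then
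$$\delta\Big(\bP^n,\sum_ic_iD_i\Big)=\frac{\mu}{\theta(c)}.$$
\item If $\sum_i(d_i-1)\ge2$, then every rational interior point of the domain gives a K-stable pair.
\end{enumerate}
\end{theorem}

This is deduced from a criterion that needs no generality. An \emph{arrangement} on a Fano manifold is a simple normal crossing divisor whose components are multiples of one ample Cartier divisor that divides the anticanonical class. It has an explicit polytope $P$, given by inequalities of the above form (see Definition \ref{def: arrangement}).

\begin{theorem}[= Theorem \ref{thm: criterion}]\label{thm: main2}
The K-semistable domain of an arrangement is contained in $P$. It is equal to $P$ if and only if every Fano stratum of the arrangement is K-semistable.
\end{theorem}

We then drop the normal crossing condition. Fix linear relations among the equations of each degree, and take the equations general subject to these relations. The following result contains both Theorem \ref{thm: fujita} and Theorem \ref{thm: main1}(1).

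\begin{theorem}[= Theorem \ref{thm: relations}]\label{thm: main3}
Let $D_i=\{F_i=0\}\subset\bP^n$ be general with prescribed linear relations, and let $c\in\bQ^k_{\ge0}$ satisfy $\theta(c)>0$. Then $(\bP^n,\sum_ic_iD_i)$ is K-semistable if and only if
$$\sum_{F_i\in U}c_i\le\Big(1-\frac{\theta(c)}{d}\Big)\dim U$$
for every $d$ and every space $U$ spanned by at most $n$ of the equations of degree $d$.
\end{theorem}

The last result is local. It holds for all klt coefficients, whether or not the projective pair is K-semistable.

\begin{theorem}[= Theorem \ref{thm: local}]\label{thm: main4}
Let $f_1,\dots,f_k$ be polynomials on $\bA^{n+1}$ whose lowest order terms are general forms of degrees $d_i\ge1$. Let $c\in([0,1)\cap\bQ)^k$ satisfy $\theta(c)>0$, and put $x_i:=(1-c_i)d_i$. Then
$$\hvol\Big(0,\bA^{n+1},\sum_ic_i\{f_i=0\}\Big)=\big((n+1)\vartheta\big)^{n+1}\prod_{i=1}^k\min\Big\{1,\frac{x_i}{\vartheta}\Big\},$$
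where $\vartheta$ is the smallest positive solution of $(n+1)(\vartheta-\theta(c))=\sum_i\max\{\vartheta-x_i,0\}$.
\end{theorem}

We do not remove the word ``general'' from Theorem \ref{thm: main1} in all dimensions. By Theorem \ref{thm: main2}, doing so is equivalent to the K-semistability of all smooth Fano complete intersections. That statement is conjectured (see \cite{CDD26,XZ26}) and is not proved here. Generality can be dropped for $n\le5$, and in every dimension for arrangements of hyperplanes and at most two quadrics (Corollary \ref{cor: all}).

The proofs build on known ideas. Interpolation and degeneration to a cone were used for one divisor in \cite{LS14,ZZ22}, and for several in \cite{LoZ24,Zho24}. Campo, DeVleming and Duarte Guerreiro \cite{CDD26} proved that general Fano complete intersections are K-polystable, using cyclic covers as in \cite{AGP06}. We recall the semistable part of their argument in Proposition \ref{prop: ci}. What we add is the analysis of the polytope for arbitrary $k$ and $d_i$, and the three reductions that give the stability thresholds, the linearly dependent arrangements and the local volumes.

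\section{Preliminaries}

We refer to \cite{KM98} for singularities of pairs. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample.

\subsection{K-stability}

For a prime divisor $E$ over $X$ and an ample $\bQ$-divisor $L$, put
$$S_L(E):=\frac1{\vol(L)}\int_0^\infty\vol(L-tE)\,dt.$$
We have $S_{aL}=aS_L$ for $a>0$. By \cite{BJ20}, $S_L(E)$ is also the limit, as $j\to\infty$, of the largest average of $\frac1j\ord_E$ over a basis of $H^0(X,jL)$.

For a log Fano pair with $L=-K_X-\Delta$, write $A_{(X,\Delta)}$ for the log discrepancy, and put
$$\beta_{(X,\Delta)}(E):=A_{(X,\Delta)}(E)-S_L(E),\qquad \delta(X,\Delta):=\inf_E\frac{A_{(X,\Delta)}(E)}{S_L(E)}.$$

\begin{definition}[\cite{Fuj19,Li17,BX19}]
A log Fano pair is \emph{K-semistable} (resp.\ \emph{K-stable}) if $\beta_{(X,\Delta)}(E)\ge0$ (resp.\ $>0$) for every $E$. A log Calabi--Yau pair is \emph{K-semistable} if it is lc.
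\end{definition}

\begin{remark}\label{rmk: facts}
The following facts are used below.
\begin{enumerate}
\item K-semistability is Zariski open in $\bQ$-Gorenstein families of log Fano pairs \cite{BLX22,Xu20}.
\item If a K-semistable log Fano pair has a special test configuration with Futaki invariant zero, then the central fiber is K-semistable \cite[Lemma 3.1]{LWX21}. The Futaki invariant of a special test configuration induced by a divisor $E$ is a positive multiple of $\beta(E)$ \cite{Fuj19}.
\item If $X\to(Y,\Delta)$ is a finite Galois crepant cover of a log Fano pair, then $X$ is K-semistable (resp.\ K-polystable) if and only if $(Y,\Delta)$ is \cite{Zhu21}. A K-polystable pair with finite automorphism group is K-stable.
\item If $D\subset\bP^n$ is a GIT stable hypersurface, then $(\bP^n,\epsilon D)$ is K-stable for all small rational $\epsilon>0$ \cite[Theorem 1.4]{ADL24}. Smooth hypersurfaces of degree at least $3$ are GIT stable \cite{MFK94}.
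\end{enumerate}
\end{remark}

\begin{lemma}[{\cite[Proposition 2.11]{LZ22}}]\label{lem: cone}
Let $(D,B)$ be a log Fano pair of dimension $n-1$, and let $L$ be an ample line bundle with $-K_D-B\sim_\bQ\rho L$, where $0<\rho\le n$. Let $Y$ be the projective cone over $(D,L)$, with divisor at infinity $D_\infty$, and let $B_Y$ be the cone over $B$. Then $(Y,B_Y+(1-\frac\rho n)D_\infty)$ is a log Fano pair, and it is K-semistable if and only if $(D,B)$ is.
\end{lemma}

\subsection{Local volumes}

The \emph{local volume} of an $m$-dimensional klt germ $y\in(Y,\Delta)$ is
$$\hvol(y,Y,\Delta):=\inf_vA_{(Y,\Delta)}(v)^m\vol(v),$$
where $v$ runs over the valuations centered at $y$ \cite{Li18}.

\begin{remark}\label{rmk: local facts}
We need three properties.
\begin{enumerate}
\item The infimum is attained by a quasi-monomial valuation, which is unique up to scaling \cite{Blu18,Xu20,XZ21}.
\item The local volume is lower semicontinuous in $\bQ$-Gorenstein families of klt germs \cite{BL21}.
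\item Let $(V,B)$ be a K-semistable log Fano pair of dimension $m-1$, with $-K_V-B\sim_\bQ\ell H$ for an ample Cartier divisor $H$. Then the affine cone over $(V,B)$ with respect to $H$ has local volume $\ell^m(H^{m-1})$ at the vertex \cite{Li17,LX20}.
\end{enumerate}
\end{remark}

\subsection{Arrangements}

\begin{definition}\label{def: arrangement}
Let $V$ be a Fano manifold of dimension $n\ge1$, and let $H$ be an ample Cartier divisor with $-K_V\sim rH$ for an integer $r$. An \emph{arrangement} on $V$ is a collection of smooth divisors $D_i\in|d_iH|$, $1\le i\le k$, whose sum is a reduced simple normal crossing divisor. Here the $d_i$ are positive integers. For $c\in\bR^k$ put
$$\Delta_c:=\sum_ic_iD_i,\qquad x_i(c):=(1-c_i)d_i,\qquad\theta(c):=\frac{r-\sum_ic_id_i}{n+1}.$$
The \emph{polytope} of the arrangement is
$$P:=\{c\in\bR^k_{\ge0}\ |\ x_i(c)\ge\theta(c)\ge0\text{ for all }i\}\subset[0,1]^k.$$
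For $I\subset\{1,\dots,k\}$ put $D_I:=\bigcap_{i\in I}D_i$ and $d_I:=\sum_{i\in I}d_i$. We call $D_I$ a \emph{Fano stratum} if $|I|\le n-1$ and $d_I<r$.
\end{definition}

A Fano stratum is a connected Fano manifold, and $D_\emptyset=V$ is one of them. We have $r\le n+1$ by \cite{KO73}.

Since $-K_V-\Delta_c\sim_\bQ(n+1)\theta(c)H$, the $\beta$-invariant of a log Fano pair $(V,\Delta_c)$ equals
\begin{equation}\label{eq: beta}
\beta_c(E):=A_V(E)-\sum_ic_i\ord_E(D_i)-(n+1)\theta(c)S_H(E).
\end{equation}
We use \eqref{eq: beta} to define $\beta_c(E)$ for all $c\in\bR^k$. For fixed $E$ it is an affine function of $c$.

\section{K-semistable domains I}

In this section we prove Theorems \ref{thm: main1} and \ref{thm: main2}. We keep the notation of Definition \ref{def: arrangement}.

To a Fano stratum $D_I$ we attach a number $\theta_I$ and a point $c^I\in\bQ^k$:
$$\theta_I:=\frac{r-d_I}{n+1-|I|},\qquad
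c^I_i:=\begin{cases}1-\theta_I/d_i,& i\in I,\\ 0,& i\notin I.\end{cases}$$
Then $0<\theta_I\le1$ and $\theta(c^I)=\theta_I$, so $c^I\in P$.

\begin{lemma}\label{lem: vertices}
Every vertex $c$ of $P$ with $\theta(c)>0$ equals $c^I$ for some Fano stratum $D_I$.
\end{lemma}

\begin{proof}
If $c=0$, take $I=\emptyset$. Otherwise $\theta:=\theta(c)$ satisfies $0<\theta<\frac r{n+1}\le1$. Hence the equalities $c_i=0$ and $x_i(c)=\theta$ cannot hold for the same $i$. A vertex is cut out by $k$ independent equalities, so exactly one of the two holds for each $i$.

Let $I:=\{i\ |\ x_i(c)=\theta\}$. The definition of $\theta$ gives
$$(n+1-|I|)\,\theta=r-d_I.$$
We exclude large values of $|I|$.
\begin{itemize}
\item If $|I|>n+1$, then $d_I\ge|I|$ and $r\le n+1$ give $\theta\ge1$, which is false.
\item If $|I|=n+1$, then $d_I=r$. The same $k$ equalities then hold on the whole line given by $c_i=1-s/d_i$ for $i\in I$ and $c_i=0$ for $i\notin I$, where $s\in\bR$. So $c$ is not a vertex.
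\item If $|I|=n$, then $\theta=r-d_I$ is an integer, which is false.
\end{itemize}
Thus $|I|\le n-1$, $d_I<r$ and $c=c^I$.
\end{proof}

\begin{lemma}\label{lem: facet}
Let $n\ge2$, and let $c\in([0,1)\cap\bQ)^k$ satisfy $x_1(c)=\theta(c)$. Put $B:=\sum_{i\ge2}c_iD_i|_{D_1}$. Then $(V,\Delta_c)$ is K-semistable if and only if $(D_1,B)$ is. The two pairs have the same value of $\theta$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(c)$, which is positive. By adjunction,
$$-K_{D_1}-B\sim_\bQ\big((n+1)\theta-x_1\big)H=n\theta H\sim_\bQ n(1-c_1)D_1|_{D_1}.$$
This proves the last assertion.

Let $R:=\bigoplus_{j\ge0}H^0(V,jD_1)$, and let $s\in R_1$ be the equation of $D_1$. By Kodaira vanishing, $R/(s)$ is the section ring of $(D_1,\mO_{D_1}(D_1))$. Consider the family
$$\mathcal V:=\operatorname{Proj}R[z,t]/(s-tz)\to\bA^1_t,\qquad\deg z=1,\quad\deg t=0.$$
Its boundary is $c_1\{z=0\}$ plus the divisors defined by the equations of $D_2,\dots,D_k$, taken with coefficients $c_2,\dots,c_k$.

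The fibers over $t\ne0$ are $(V,\Delta_c)$. The central fiber is the cone pair of Lemma \ref{lem: cone} over $(D_1,B)$, with $\rho=n(1-c_1)$. The divisor $K_{\mathcal V}$ is $\bQ$-linearly equivalent to a multiple of $\mO(1)$, because this holds away from the integral central fiber. So this is a special test configuration, and it is induced by $D_1$.

We have $S_H(D_1)=\int_0^{1/d_1}(1-d_1t)^n\,dt=\frac1{(n+1)d_1}$, and therefore
$$\beta_c(D_1)=\frac{x_1-\theta}{d_1}=0.$$
By Remark \ref{rmk: facts}(1) and (2), the pair $(V,\Delta_c)$ is K-semistable if and only if the central fiber is. Lemma \ref{lem: cone} finishes the proof.
\end{proof}

\begin{theorem}\label{thm: criterion}
For every arrangement we have $\Kss(V,\sum_iD_i)\subset P$. The following are equivalent:
\begin{enumerate}
\item every Fano stratum is K-semistable;
\item $\beta_c(E)\ge0$ for all $c\in P$ and all prime divisors $E$ over $V$;
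\item $\Kss(V,\sum_iD_i)=P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a component of $D_i$; for $n\ge2$ this means $E=D_i$. Since $\vol(H-tE)\ge\vol(H-tD_i)$, we have $S_H(E)\ge\frac1{(n+1)d_i}$. Hence
\begin{equation}\label{eq: component}
\beta_c(E)\le\frac{x_i(c)-\theta(c)}{d_i}\qquad\text{if }\theta(c)\ge0.
\end{equation}
This gives the inclusion.

Let $D_I$ be a Fano stratum. At the point $c^I$ we have $x_i=\theta$ for all $i\in I$. Neither $x_i$ nor $\theta$ changes under the restriction in Lemma \ref{lem: facet}, so we can apply that lemma $|I|$ times. We obtain
\begin{equation}\label{eq: vertex}
(V,\Delta_{c^I})\text{ is K-semistable}\iff D_I\text{ is K-semistable}.
\end{equation}

Assume (1) and fix $E$. At a vertex of $P$ with $\theta>0$, we have $\beta_c(E)\ge0$ by Lemma \ref{lem: vertices} and \eqref{eq: vertex}. At a vertex with $\theta=0$, the number $\beta_c(E)$ is a log discrepancy of the log smooth pair $(V,\Delta_c)$. The coefficients of this pair lie in $[0,1]$, so the number is again nonnegative. As $\beta_c(E)$ is affine in $c$, we get (2).

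Assume (2). Every rational $c\in P$ with $\theta(c)>0$ has all $c_i<1$, and so gives a K-semistable log Fano pair. Such points are dense in $P$, because $P$ is a rational polytope containing $0$ and $\theta(0)>0$. This proves (3).

Assume (3). By continuity, $\beta_{c^I}(E)\ge0$ for every $E$ and every Fano stratum $D_I$. Then (1) follows from \eqref{eq: vertex}.
\end{proof}

Outside $P$ we reach the polytope by adding one more divisor. The use of a general divisor to compute a stability threshold goes back to \cite{BL22}.

\begin{proposition}\label{prop: delta}
Let $n\ge2$, and assume that every Fano stratum is K-semistable. Let $c\in([0,1)\cap\bQ)^k$ and $\mu:=\min_ix_i(c)$. If $\mu\le\theta(c)$, then $\delta(V,\Delta_c)=\mu/\theta(c)$.
\end{proposition}

\begin{proof}
Write $\theta=\theta(c)$. For the divisor $D_i$, the quotient defining $\delta$ is $x_i/\theta$. Thus $\delta\le\mu/\theta$.

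Choose $d_0>r$ such that $d_0H$ is very ample, and a general $D_0\in|d_0H|$. Then $D_0,\dots,D_k$ is an arrangement with the same Fano strata as before. Put $c_0:=(n+1)(\theta-\mu)/d_0$. For the enlarged coefficient vector the value of $\theta$ is $\mu$, and
$$(1-c_0)d_0\ge d_0-r\ge1\ge\mu.$$
So the enlarged vector lies in its polytope. Theorem \ref{thm: criterion} gives, for every $E$,
$$A_{(V,\Delta_c)}(E)\ge A_{(V,\Delta_c+c_0D_0)}(E)\ge(n+1)\mu S_H(E)=\frac\mu\theta\,S_{-K_V-\Delta_c}(E).\qedhere$$
\end{proof}

The next statement, and the cover used to prove it, are taken from \cite{CDD26}.

\begin{proposition}\label{prop: ci}
A general Fano complete intersection, of any dimension and multidegree, is K-semistable.
\end{proposition}

\begin{proof}
Projective space is K-semistable, which includes the case of dimension one. We use induction on the dimension $n$. We may assume that the degrees satisfy $d_i\ge2$, and the Fano condition is $\sum_{i=1}^k(d_i-1)\le n$.

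Take general forms $F_i$ of degrees $d_i$ on $\bP^n$. Each Fano stratum of the arrangement $D_i=\{F_i=0\}$ is either $\bP^n$ or a general Fano complete intersection of smaller dimension. So Theorem \ref{thm: criterion} applies.

For $c_i:=1-1/d_i$ we have $x_i=1\ge\theta(c)>0$. Hence $(\bP^n,\Delta_c)$ is K-semistable. The smooth complete intersection
$$\{z_i^{d_i}=F_i\ |\ 1\le i\le k\}\subset\bP^{n+k}$$
is a Galois crepant cover of this pair. We conclude by Remark \ref{rmk: facts}(3) and (1).
\end{proof}

\begin{theorem}\label{thm: general}
The three assertions of Theorem \ref{thm: main1} hold for every arrangement on $\bP^n$, $n\ge2$, whose Fano strata are K-semistable. In particular, they hold for general hypersurfaces of any degrees.
\end{theorem}

\begin{proof}
The second sentence follows from the first and Proposition \ref{prop: ci}, since there are finitely many strata. Assertions (1) and (2) are Theorem \ref{thm: criterion} and Proposition \ref{prop: delta}.

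For (3), suppose that $\beta_c(E)=0$ for some $E$ and some interior point $c$ of $P$. An affine function that is nonnegative on $P$ and vanishes at an interior point is identically zero. So it is enough to find one coefficient vector that gives a K-stable pair.

If some $d_i\ge3$, take $\epsilon D_i$ and use Remark \ref{rmk: facts}(4). Otherwise two of the components, say $D_1$ and $D_2$, are quadrics. Then $(\bP^n,\frac12D_1+\frac12D_2)$ has a Galois crepant cover by a smooth intersection of two quadrics of dimension $n$. This cover is K\"ahler--Einstein by \cite{AGP06}, hence K-polystable, and its automorphism group is finite. Automorphisms of $\bP^n$ preserving $D_1$ and $D_2$ lift to the cover, so the pair also has finite automorphism group. It is K-stable by Remark \ref{rmk: facts}(3).
\end{proof}

\begin{corollary}\label{cor: all}
Theorem \ref{thm: main1} holds for every simple normal crossing arrangement in $\bP^n$ if $2\le n\le5$. For any $n\ge2$, it holds for every such arrangement of hyperplanes and at most two quadrics.
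\end{corollary}

\begin{proof}
Every Fano stratum is a linear space, a quadric, an intersection of two quadrics, a hypersurface of dimension at most $4$, or a threefold of type $(2,3)$. The first two types are homogeneous. All smooth members of the other three types are K-semistable, by \cite{AGP06}, by the results collected after \cite[Problem 6]{XZ26}, and by \cite{Zhu20}, respectively.
\end{proof}

\begin{example}
Let $n\ge2$ and $k=2$, with $d_1+d_2\le n$. For general $D_1,D_2$, the K-semistable domain of the log Fano manifold $(\bP^n,D_1+D_2)$ is the convex hull of
$$(0,0),\quad\Big(\frac{(n+1)(d_1-1)}{nd_1},0\Big),\quad\Big(0,\frac{(n+1)(d_2-1)}{nd_2}\Big),\quad\Big(1-\frac s{d_1},1-\frac s{d_2}\Big),$$
where $s=\frac{n+1-d_1-d_2}{n-1}$. For the degrees $(2,1)$ and $(2,2)$ these are the polytopes of \cite{LoZ24}.
\end{example}

\begin{example}
Theorem \ref{thm: criterion} and Proposition \ref{prop: delta} also apply to general hypersurface sections of a general Fano complete intersection $V$. Indeed, all strata are again general complete intersections.
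\end{example}

\section{K-semistable domains II}

Here we prove Theorem \ref{thm: main3}. Let $n\ge2$ and $H=\mO_{\bP^n}(1)$.

Fix finite-dimensional vector spaces $U_d$ for finitely many $d\ge1$, with $\dim U_1\le n+1$. Fix pairwise non-proportional nonzero vectors $a_1,\dots,a_k$ with $a_i\in U_{d_i}$. For general linear maps $\Phi_d\colon U_d\to H^0(\bP^n,\mO(d))$, put
$$F_i:=\Phi_{d_i}(a_i),\qquad D_i:=\{F_i=0\}.$$
We say that the $D_i$ are \emph{general with prescribed linear relations}. Every hyperplane arrangement arises in this way, up to a projective transformation.

If some of the $a_i$ are linearly independent, then the corresponding forms are general. Hence they define an arrangement to which Theorem \ref{thm: general} applies. Moreover, any $n+1$ or fewer vectors $a_i$ of the same degree satisfy the same linear relations as the forms $F_i$. So Theorem \ref{thm: main3} takes the following form.

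\begin{theorem}\label{thm: relations}
Let $c\in\bQ^k_{\ge0}$ satisfy $\theta:=\theta(c)>0$. Then $(\bP^n,\Delta_c)$ is a K-semistable log Fano pair if and only if
\begin{equation}\label{eq: flat}
\sum_{a_i\in U}c_i\le\Big(1-\frac\theta d\Big)\dim U
\end{equation}
for every $d$ and every subspace $U\subset U_d$ spanned by at most $n$ of the $a_i$.
\end{theorem}

\begin{proof}
There are three steps.

\medskip
\noindent\textit{Step 1.} We show that \eqref{eq: flat} is necessary. After renumbering, let $a_1,\dots,a_q$ be a basis of $U$, where $1\le q\le n$. The complete intersection $\{F_1=\dots=F_q=0\}$ is smooth and nonempty. Let $E$ be the divisor obtained by blowing up one of its components. Then
$$A_{(\bP^n,\Delta_c)}(E)\le q-\sum_{a_i\in U}c_i.$$

Complete $F_1,\dots,F_q$ to a homogeneous system of parameters $G_1,\dots,G_{n+1}$, with $G_i=F_i$ for $i\le q$. The polynomial ring is a finite free graded module over $\bC[G_1,\dots,G_{n+1}]$. Thus $H^0(\mO(j))$ has a basis of products $G^\alpha g$, where $g$ runs over a fixed finite set. For $i\le q$, the average of $\alpha_i/j$ over this basis tends to $\frac1{(n+1)d}$. Therefore
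$$S_H(E)\ge\frac q{(n+1)d}.$$
Now $\beta_c(E)\ge0$ implies \eqref{eq: flat}.

\medskip
\noindent\textit{Step 2.} From now on we assume \eqref{eq: flat}. It then holds for every subspace $U\subset U_d$ spanned by some of the $a_i$. Indeed, $\theta\le1$, and if $\dim U\ge n+1$, then
$$\sum_{a_i\in U}c_i\le\frac1d\sum_{i=1}^kc_id_i=\frac{(n+1)(1-\theta)}d\le\Big(1-\frac\theta d\Big)\dim U.$$

\medskip
\noindent\textit{Step 3.} Fix a prime divisor $E$ over $\bP^n$. We construct a normal crossing boundary that has the same degree as $\Delta_c$, lies in its own polytope, and has at least the same order along $E$. The construction is the greedy algorithm for matroids \cite{Edm71}.

Fix $d$ and put $u:=1-\theta/d\ge0$. List the $a_i$ of degree $d$ so that $\ord_E(D_i)$ is non-increasing. Keep each vector that is not in the span of the earlier ones. Call the kept vectors $b_1,\dots,b_p$, and their divisors $B_1,\dots,B_p$. Put
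$$v_q:=\ord_E(B_q),\qquad v_{p+1}:=0,\qquad W_q:=\langle b_1,\dots,b_q\rangle,\qquad C_q:=\sum_{a_i\in W_q}c_i.$$
By Step 2 we have $C_q\le qu$, and clearly $C_q\le C_p$. Define
$$C'_q:=\min\{qu,C_p\},\qquad c'_q:=C'_q-C'_{q-1}.$$
Then $0\le c'_q\le u$, $\sum_qc'_q=C_p$, and $C_q\le C'_q$.

A vector $a_i\in W_q\setminus W_{q-1}$ does not come before $b_q$ in the list, so $\ord_E(D_i)\le v_q$. Summation by parts gives
$$\sum_{d_i=d}c_i\ord_E(D_i)\le\sum_{q=1}^pC_q(v_q-v_{q+1})\le\sum_{q=1}^pC'_q(v_q-v_{q+1})=\sum_{q=1}^pc'_q\ord_E(B_q).$$

Do this for every $d$, and let $\Delta'$ be the sum of all the divisors $c'_qB_q$. The kept vectors are linearly independent, so their divisors form a general arrangement. The boundary $\Delta'$ has the same degree as $\Delta_c$, and hence the same $\theta$. The inequality $c'_q\le u$ says that $(1-c'_q)d\ge\theta$. So the coefficients of $\Delta'$ lie in the polytope of this arrangement. By Theorems \ref{thm: general} and \ref{thm: criterion},
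$$\beta_c(E)\ge\beta_{(\bP^n,\Delta')}(E)\ge0.$$
In particular $A_{(\bP^n,\Delta_c)}(E)>0$. As $E$ was arbitrary, the pair is klt and K-semistable.
\end{proof}

\begin{example}
Let $D_1,\dots,D_k$, $k\ge2$, be general members of a general pencil of degree $d$. For $c\ge0$ with $\theta(c)>0$, the pair $(\bP^n,\Delta_c)$ is K-semistable exactly when
$$\max_ic_i\le1-\frac{\theta(c)}d\qquad\text{and}\qquad\sum_ic_i\le\frac{2(n+1)(d-1)}{(n-1)d}.$$
\end{example}

\section{On local volumes}

The aim of this section is Theorem \ref{thm: main4}. We begin with a known consequence of the uniqueness of minimizers.

\begin{lemma}\label{lem: product}
Let $y\in(Y,\Delta)$ be a klt germ of dimension $m\ge1$, and let $b\in[0,1)\cap\bQ$. Then
$$\frac{\hvol\big((y,0),\,Y\times\bA^1_z,\,\Delta\times\bA^1+b\{z=0\}\big)}{(m+1)^{m+1}}=(1-b)\,\frac{\hvol(y,Y,\Delta)}{m^m}.$$
\end{lemma}

\begin{proof}
By Remark \ref{rmk: local facts}(1), the minimizer on the product is invariant under the action of $\bG_m$ on $z$. It therefore has the form
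$$\sum_jg_jz^j\mapsto\min_j\{v(g_j)+jw\},$$
where $v$ is centered at $y$ and $w>0$. A valuation of this form has log discrepancy $A_{(Y,\Delta)}(v)+(1-b)w$ and volume $\vol(v)/w$. The formula follows from
$$\min_{w>0}\frac{(A+(1-b)w)^{m+1}}w=\frac{(m+1)^{m+1}}{m^m}(1-b)A^m.\qedhere$$
\end{proof}

\begin{theorem}\label{thm: local}
Let $f_1,\dots,f_k$ be polynomials on $\bA^{n+1}$ with lowest order terms $F_i$ of degrees $d_i\ge1$. Assume that the $D_i=\{F_i=0\}$ form an arrangement on $\bP^n$ whose Fano strata are K-semistable; this holds for general $F_i$. Let $c\in([0,1)\cap\bQ)^k$ satisfy $\theta(c)>0$. Let $\vartheta$ be the smallest positive zero of
$$\varphi(s):=(n+1)(\theta(c)-s)+\sum_i\max\{s-x_i,0\},$$
and put $I:=\{i\ |\ x_i<\vartheta\}$. Then
$$\hvol\Big(0,\bA^{n+1},\sum_ic_i\{f_i=0\}\Big)=(n+1)^{n+1}\,\vartheta^{\,n+1-|I|}\prod_{i\in I}x_i.$$
\end{theorem}

\begin{proof}
Put $\Gamma:=\sum_ic_i\{f_i=0\}$ and $m:=n+1-|I|$. We argue in three steps.

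\medskip
\noindent\textit{Step 1.} We study the stratum $D_I$. We have $\varphi(0)>0$. Since $\max\{1-x_i,0\}\le c_id_i$, we also have $\varphi(1)\le0$. So $\vartheta$ exists.

The function $\varphi$ is piecewise linear and positive on $[0,\vartheta)$. Its slope just to the left of $\vartheta$ is $-m$, so $m\ge1$. The equation $\varphi(\vartheta)=0$ reads
\begin{equation}\label{eq: vartheta}
m\vartheta=n+1-d_I-\sum_{j\notin I}c_jd_j.
\end{equation}
In particular $d_I\le n$. Put
$$Y:=\{F_i=0\ |\ i\in I\}\subset\bA^{n+1},\qquad\Gamma_Y:=\sum_{j\notin I}c_j\{F_j=0\}|_Y.$$
We claim that $(Y,\Gamma_Y)$ is klt and
\begin{equation}\label{eq: Y}
\hvol(0,Y,\Gamma_Y)=(m\vartheta)^m\prod_{i\in I}d_i.
\end{equation}

If $m=1$, then $d_i=1$ for all $i\in I$. So $Y$ is a line, $\Gamma_Y=(1-\vartheta)[0]$, and the claim holds.

If $m\ge2$, then $D_I$ is a Fano stratum of dimension $m-1$. The divisors $D_j|_{D_I}$, $j\notin I$, form an arrangement on it whose Fano strata are K-semistable. For the coefficients $c_j$, the value of $\theta$ on $D_I$ is $\vartheta$ by \eqref{eq: vartheta}, and $x_j\ge\vartheta$ for $j\notin I$. By Theorem \ref{thm: criterion}, the pair $(D_I,\sum_{j\notin I}c_jD_j|_{D_I})$ is K-semistable. Its affine cone is $(Y,\Gamma_Y)$, so the claim follows from Remark \ref{rmk: local facts}(3).

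\medskip
\noindent\textit{Step 2.} We prove the upper bound. Blow up the origin. Let $E\cong\bP^n$ be the exceptional divisor, and let $\widetilde D_i$ be the strict transform of $\{f_i=0\}$. Since $\widetilde D_i|_E=D_i$, the divisor $E+\sum_i\widetilde D_i$ has simple normal crossings near $E$. The log discrepancy of $E$ is $(n+1)\theta(c)>0$, so $(\bA^{n+1},\Gamma)$ is klt at $0$.

Let $v$ be the monomial valuation at the generic point of $D_I\subset E$ with weight $1$ along $E$ and weight $\frac{\vartheta-x_i}{1-c_i}$ along $\widetilde D_i$, for $i\in I$. Then
$$A_{(\bA^{n+1},\Gamma)}(v)=(n+1)\theta(c)+\sum_{i\in I}(\vartheta-x_i)=(n+1)\vartheta,$$
and $v(f_i)=\vartheta/(1-c_i)$ for $i\in I$.

The $f_i$, $i\in I$, together with $m$ general linear forms, are a system of parameters of multiplicity $\prod_{i\in I}d_i$. The linear forms have value $1$. The monomials in these parameters of value at least $\lambda$ generate an ideal contained in $\{v\ge\lambda\}$. The colength of that ideal is $\prod_{i\in I}d_i$ times the number of remaining monomials. Letting $\lambda\to\infty$, we get
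$$\vol(v)\le\prod_{i\in I}\frac{d_i}{v(f_i)}=\prod_{i\in I}\frac{x_i}\vartheta.$$
Hence $\hvol(0,\bA^{n+1},\Gamma)\le(n+1)^{n+1}\vartheta^m\prod_{i\in I}x_i$.

\medskip
\noindent\textit{Step 3.} We prove the lower bound. Put $f_i^t(y):=t^{-d_i}f_i(ty)$. This is a polynomial in $(y,t)$, and $f_i^0=F_i$. Consider the flat family of complete intersections
$$\{f_i^t(y)=tz_i\ |\ i\in I\}\subset\bA^{n+1}_y\times\bA^I_z\times\bA^1_t$$
over $\bA^1_t$, with the section $y=z=0$ and the boundary
$$\sum_{i\in I}c_i\{z_i=0\}+\sum_{j\notin I}c_j\{f_j^t=0\}.$$
For $t\ne0$ the germ is isomorphic to $0\in(\bA^{n+1},\Gamma)$. For $t=0$ it is the product of $(Y,\Gamma_Y)$ with the pairs $(\bA^1,c_i[0])$, $i\in I$, which is klt. By Remark \ref{rmk: local facts}(2), Lemma \ref{lem: product} and \eqref{eq: Y},
$$\hvol(0,\bA^{n+1},\Gamma)\ge\frac{(n+1)^{n+1}}{m^m}\,\hvol(0,Y,\Gamma_Y)\prod_{i\in I}(1-c_i)=(n+1)^{n+1}\vartheta^m\prod_{i\in I}x_i.$$
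This agrees with the bound of Step 2.
\end{proof}

\begin{remark}
The proof shows that the valuation $v$ of Step 2 is the minimizer of the normalized volume. It is the order of vanishing at the origin exactly when $c\in P$.
\end{remark}

We end with the question that is left open. By Theorem \ref{thm: criterion}, it has a positive answer for all $n$ and all degrees exactly when every smooth Fano complete intersection is K-semistable.

\begin{question}
Does the K-semistable domain of a simple normal crossing arrangement in $\bP^n$ depend only on $n$ and the degrees of its components?
\end{question}

\end{document}
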